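\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Cc}{\mathrm{C}_c^\infty}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}

\title[Singular integral forms with determinantal kernel]{Sharp estimates and counterexamples for singular integral forms with determinantal kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, up to absolute constants, the supremum of the trilinear singular integral form with determinantal kernel over all functions whose decreasing rearrangements obey prescribed bounds. This yields the complete list of its Lorentz space estimates, including the endpoint $\LL^{2,1}\times\LL^{2,1}\times\LL^\infty$, and the exact order of its norm on Lebesgue spaces. We also disprove the conjecture of Gressman, He, Kova\v{c}, Street, Thiele, and Yung on the $n$-linear version of the form. For every $n\geq4$ that version is unbounded even on smooth functions that are bounded by $1$ and supported in the unit ball.
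\end{abstract}

\maketitle

\section{Introduction}

Our subject is the family of singular integral forms with determinantal kernel considered by Valdimarsson \cite{Val} and by Gressman, He, Kova\v{c}, Street, Thiele, and Yung \cite{GHKSTY}; see \cite{Gre} for related positive functionals. The trilinear member of the family acts on Schwartz functions on $\R^2$ by
\begin{equation}\label{deflambda}
\begin{aligned}
\Lambda(f,g,h)&:=\pv\int_{(\R^2)^3} f(x)g(y)h(z)\,\delta(x+y+z)
\det\begin{pmatrix}1&1&1\\x&y&z\end{pmatrix}^{-1}dx\,dy\,dz\\
&\phantom{:}=\frac13\pv\int_{(\R^2)^2}\frac{f(x)g(y)h(-x-y)}{x\wedge y}\,dx\,dy,
\end{aligned}
\end{equation}
where $x\wedge y:=x_1y_2-x_2y_1$. It changes sign when two of the functions are interchanged. The main theorem of \cite{GHKSTY} states that, for $1\leq p,q,r\leq\infty$, the inequality
\begin{equation}\label{lpbound}
|\Lambda(f,g,h)|\leq C_{p,q,r}\|f\|_{\LL^p}\|g\|_{\LL^q}\|h\|_{\LL^r}
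\end{equation}
holds with a finite constant precisely when
\begin{equation}\label{range}
2<p,q,r<\infty,\qquad \frac1p+\frac1q+\frac1r=1.
\end{equation}
The same paper conjectures an extension to $n$ functions. We replace \eqref{lpbound} by an optimal rearrangement inequality, and we show that the conjecture is false for every $n\geq4$.

Let $f^*$ denote the decreasing rearrangement of $|f|$ on $(0,\infty)$. For nonnegative functions on $(0,\infty)$ put
\begin{align*}
\mathcal{P}(F,G,H)&:=\iint_{0<s<t}F(s)G(t)H(t)\,\frac{ds\,dt}{\sqrt{st}},\\
\mathcal{R}(F,G,H)&:=\mathcal{P}(F,G,H)+\mathcal{P}(G,H,F)+\mathcal{P}(H,F,G).
\end{align*}

\begin{theorem}\label{mainthm}
There are absolute constants $0<c<C<\infty$ with the following properties. All Schwartz functions $f,g,h$ on $\R^2$ satisfy
\begin{equation}\label{upper}
|\Lambda(f,g,h)|\leq C\,\mathcal{R}(f^*,g^*,h^*).
\end{equation}
Conversely, all nonincreasing functions $F,G,H\colon(0,\infty)\to[0,\infty)$ satisfy
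\begin{equation}\label{lower}
\sup_{\substack{f,g,h\in\Cc(\R^2)\\ f^*\leq F,\ g^*\leq G,\ h^*\leq H}}|\Lambda(f,g,h)|\geq c\,\mathcal{R}(F,G,H).
\end{equation}
\end{theorem}

Thus $\Lambda$ is bounded on a triple of rearrangement invariant spaces exactly when the positive form $\mathcal{R}$ is. We work this out for the Lorentz quasinorms
$$\|f\|_{\LL^{p,q}}:=\|t^{1/p}f^*(t)\|_{\LL^q(dt/t)},\qquad 0<p,q\leq\infty,$$
with the convention that $q=\infty$ if $p=\infty$. The symbol $\lesssim$ will stand for an inequality up to a constant that does not depend on the functions being estimated.

\begin{corollary}\label{lorentzcor}
The estimate
\begin{equation}\label{lorentzbound}
|\Lambda(f_1,f_2,f_3)|\lesssim\|f_1\|_{\LL^{p_1,q_1}}\|f_2\|_{\LL^{p_2,q_2}}\|f_3\|_{\LL^{p_3,q_3}}
\end{equation}
holds for all Schwartz functions if and only if $1/p_1+1/p_2+1/p_3=1$ and, after a permutation of the indices, one of the following is true:
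\begin{enumerate}
\item[(i)] $2<p_1,p_2,p_3<\infty$ and $1/q_1+1/q_2+1/q_3\geq1$;
\item[(ii)] $p_1=2$, $2<p_2,p_3<\infty$, $q_1\leq1$, and $1/q_2+1/q_3\geq1$;
\item[(iii)] $p_1=p_2=2$, $p_3=\infty$, and $q_1,q_2\leq1$.
\end{enumerate}
\end{corollary}

Cases (ii) and (iii) cover the edges and the vertices of the triangle \eqref{range}, where \eqref{lpbound} fails. We also obtain the rate at which \eqref{lpbound} degenerates near that boundary.

\begin{corollary}\label{normcor}
Throughout the range \eqref{range}, the best constant in \eqref{lpbound} lies between two absolute positive multiples of
$$\frac{p}{p-2}+\frac{q}{q-2}+\frac{r}{r-2}.$$
\end{corollary}

Theorem~\ref{mainthm} and its corollaries are proved in Section~\ref{mainproof}. We use the representation of $\Lambda$ as a superposition of bilinear Hilbert transforms, which was discovered in \cite{GHKSTY} and combined there with the uniform bounds of Grafakos and Li \cite{GL}. To reach a vertex of \eqref{range} we sort the fibers by the size of the level sets on them, and let the exponents depend on the pair of fibers. This requires in addition the results of Lacey and Thiele \cite{LT} and of Li \cite{Li}. The later work on uniform bounds in \cite{UW} and \cite{AG} is not needed. The endpoint estimates discussed in \cite{Val} are of a different kind from ours, since in the present notation they involve norms of $\widehat f,\widehat g,\widehat h$.

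We turn to forms of higher degree. For $n\geq3$ and Schwartz functions on $\R^{n-1}$ let
\begin{equation}\label{deflambdan}
\Lambda_n(f_1,\dots,f_n):=\pv\int_{(\R^{n-1})^n}\prod_{j=1}^n\widehat{f_j}(\xi_j)\,
\det\begin{pmatrix}1&\cdots&1\\ \xi_1&\cdots&\xi_n\end{pmatrix}^{-1}d\xi_1\cdots d\xi_n,
\end{equation}
where $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. By \cite{GHKSTY}, the form $\Lambda_3$ is a nonzero multiple of $\Lambda$. Suppose that $n-1<p_j<\infty$ and $\sum_j1/p_j=1$. Valdimarsson \cite{Val} bounded $|\Lambda_n|$ by a multiple of $\prod_j\|\widehat{f_j}\|_{\LL^{p_j'}}$, and \cite[Conjecture~3]{GHKSTY} predicts the stronger estimate
\begin{equation}\label{conj}
|\Lambda_n(f_1,\dots,f_n)|\lesssim\prod_{j=1}^n\|f_j\|_{\LL^{p_j}(\R^{n-1})}
\end{equation}
for all $n\geq4$.

\begin{theorem}\label{counterthm}
Let $n\geq4$. For every $M>0$ there are smooth functions $f_1,\dots,f_n$, supported in the unit ball of $\R^{n-1}$ and bounded in absolute value by $1$, such that
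$$|\Lambda_n(f_1,\dots,f_n)|>M.$$
In particular, \eqref{conj} fails for every choice of exponents $0<p_1,\dots,p_n\leq\infty$, and so does every Lorentz space version of it.
\end{theorem}

Together, Corollary~\ref{lorentzcor} and Theorem~\ref{counterthm} decide every Lorentz space estimate for every $\Lambda_n$, $n\geq3$.

The proof of Theorem~\ref{counterthm} occupies Section~\ref{higher}. Three exact identities lead from $\Lambda_n$ to the bilinear Fourier multiplier $\sgn(\zeta_1\wedge\zeta_2)$ in the plane. Modulating two of the three functions then produces the maximal directional Hilbert transform. This step is in the spirit of Meyer's lemma in Fefferman's paper \cite{Fef} and of its bilinear variant due to Gautam \cite{Gau}. The maximal directional Hilbert transform is unbounded on $\LL^p$, $1<p<\infty$, for any infinite set of directions, by the work of Karagulyan \cite{Kar} and of {\L}aba, Marinelli, and Pramanik \cite{LMP}. We need its unboundedness from $\LL^\infty$ to $\LL^1$ on a square, and we give a short proof based on Karagulyan's idea of repeatedly splitting the directions.

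\section{Principal values}\label{pvsection}

All principal values involving a determinant are limits as $\epsilon\to0^+$ of integrals over the region $|\det|>\epsilon$. Their existence is treated in \cite{Val} and \cite{GHKSTY}. We repeat the symmetrization argument used there in order to record the form that we need.

Let $d\geq2$. Single out one row $\alpha$ of a $d\times d$ matrix $X$ and collect the other rows in $Y$. Then $\det X=\alpha\cdot N(Y)$, where $N(Y)$ is a vector of cofactors.

\begin{lemma}\label{pvlemma}
For a Schwartz function $\Phi$ on $\R^{d\times d}$, the integrals
$$\int_{|\det X|>\epsilon}\frac{\Phi(X)}{\det X}\,dX$$
are bounded uniformly in $\epsilon$ by a Schwartz seminorm of $\Phi$. They converge as $\epsilon\to0^+$, and
\begin{align}
\pv\int\frac{\Phi(X)}{\det X}\,dX
&=\int\Big[\pv\int_{\R^d}\frac{\Phi(\alpha,Y)}{\alpha\cdot N(Y)}\,d\alpha\Big]dY\label{pviterated}\\
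&=-i\pi\int\!\!\int_\R\Psi(tN(Y),Y)\sgn t\,dt\,dY.\label{pvfourier}
\end{align}
Here $\Psi(\cdot,Y)$ is the inverse Fourier transform of $\Phi(\cdot,Y)$, and the integral in \eqref{pvfourier} converges absolutely.
\end{lemma}

\begin{proof}
If $y_1,\dots,y_{d-1}$ are the rows of $Y$, then
$$|N(Y)|=\prod_{k=1}^{d-1}\dist\big(y_k,\operatorname{span}(y_1,\dots,y_{k-1})\big).$$
Each of these spans has codimension at least $2$, and for such a subspace $V$ the integral $\int_{\R^d}(1+|y|)^{-d}\dist(y,V)^{-1}dy$ is bounded by a constant depending on $d$. Integrating successively in $y_{d-1},\dots,y_1$, we see that
$$W(Y):=(1+|Y|)^{-d^2}|N(Y)|^{-1}$$
is integrable.

Fix $Y$ with $N=N(Y)\neq0$ and put $\nu=N/|N|$. The truncated integral in $\alpha$ equals
$$\frac1{|N|}\int_{\nu^\perp}\int_{\epsilon/|N|}^\infty\frac{\Phi(\beta+\mu\nu,Y)-\Phi(\beta-\mu\nu,Y)}{\mu}\,d\mu\,d\beta.$$
Use the mean value theorem for $\mu\leq1$, together with the decay of $\Phi$ and $\nabla\Phi$. It follows that this expression converges as $\epsilon\to0^+$ and is bounded by $W(Y)$ times a Schwartz seminorm of $\Phi$. Dominated convergence gives the assertions up to \eqref{pviterated}.

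The function $\mu\mapsto\int_{\nu^\perp}\Phi(\beta+\mu\nu,Y)\,d\beta$ is the Fourier transform of $t\mapsto\Psi(t\nu,Y)$, and the Fourier transform of $\pv1/\mu$ is $-i\pi\sgn t$. This gives \eqref{pvfourier}. Finally, $\int_\R|\Psi(tN,Y)|\,dt$ is at most a constant multiple of $W(Y)$.
\end{proof}

The case $d=2$ covers \eqref{deflambda}. For \eqref{deflambdan} put $d=n-1$. The determinant there equals $(-1)^d\det(\xi_1-\xi_n,\dots,\xi_d-\xi_n)$. Substituting $\eta_j=\xi_j-\xi_n$ in the truncated integral and integrating in $\xi_n$, we see that the principal value exists and that
\begin{equation}\label{lambdanphi}
\Lambda_n(f_1,\dots,f_n)=(-1)^d\pv\int_{(\R^d)^d}\frac{\widehat\Theta(\eta_1,\dots,\eta_d)}{\det(\eta_1,\dots,\eta_d)}\,d\eta,
\end{equation}
where
$$\Theta(x_1,\dots,x_d):=f_1(x_1)\cdots f_d(x_d)\,f_n(-x_1-\dots-x_d).$$

\section{Proof of the rearrangement theorem}\label{mainproof}

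Implicit constants in this section are absolute, except in the proof of Corollary~\ref{lorentzcor}, where they may depend on the exponents.

\subsection{Estimates on a single fiber}
Let $K_{\alpha,\beta}(p_1,p_2)$ denote the norm of the bilinear Hilbert transform
$$(u,v)\longmapsto\pv\int_\R u(\sigma-\alpha\tau)\,v(\sigma-\beta\tau)\,\frac{d\tau}{\tau}$$
from $\LL^{p_1}(\R)\times\LL^{p_2}(\R)$ to $\LL^p(\R)$, where $1/p=1/p_1+1/p_2$ and $\alpha\beta(\alpha-\beta)\neq0$. We quote three results.
\begin{enumerate}
\item[(A)] (Grafakos and Li \cite{GL}.) If $2<p_1,p_2<\infty$ and $1<p<2$, then $K_{\alpha,\beta}(p_1,p_2)$ is bounded uniformly in $\alpha,\beta$.
\item[(B)] (Li \cite{Li}.) If $1<p_1,p_2<2$ and $p>2/3$, then $K_{\alpha,\beta}(p_1,p_2)$ is bounded uniformly on the set $|\alpha/\beta-1|\geq1/2$.
\item[(C)] (Lacey and Thiele \cite[Proposition~1 and Section~3]{LT}.) If $1<p_1,p_2<2$ and $p>2/3$, then
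$$K_{\alpha,\beta}(p_1,p_2)\leq C\max\big\{|\alpha/\beta|,\,|\beta/\alpha|,\,|1-\beta/\alpha|^{-1}\big\}^{A},$$
with $C$ and $A$ depending only on $p_1,p_2$.
\end{enumerate}
The polynomial dependence in (C) is tracked explicitly in Section~3 of \cite{LT}, through the parameter called $L$ there.

For $\kappa\in\R\setminus\{0,1\}$ let $B_\kappa$ be the transform with $(\alpha,\beta)=(1-\kappa,-\kappa)$, that is,
$$B_\kappa(u,v)(\sigma):=\pv\int_\R u(\sigma-(1-\kappa)\tau)\,v(\sigma+\kappa\tau)\,\frac{d\tau}{\tau}.$$
For these parameters $\alpha/\beta=1-1/\kappa$.

\begin{lemma}\label{fiberlemma}
Let $u,v\in\Cc(\R)$ satisfy $|u|\leq\one_U$ and $|v|\leq\one_V$ for sets $U,V$ of finite measure. Then
$$\|B_\kappa(u,v)\|_{\LL^1}\lesssim
\begin{cases}
\min\big\{|U|^{3/5}|V|^{2/5},\,|U|^{2/5}|V|^{3/5}\big\}&\text{if }|\kappa|\leq2,\\[1mm]
|\kappa|^{1/2}|U|^{1/2}|V|^{1/2}&\text{if }|\kappa|>2.
\end{cases}$$
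\end{lemma}

\begin{proof}
Write $B=B_\kappa(u,v)$. For $|\kappa|\leq2$, statements (A) and (B) give
$$\|B\|_{\LL^{10/7}}\lesssim|U|^{9/20}|V|^{1/4},\qquad
\|B\|_{\LL^{10/13}}\lesssim|U|^{3/4}|V|^{11/20}.$$
By H\"older's inequality, $\|B\|_{\LL^1}$ is at most the geometric mean of the two left hand sides, so $\|B\|_{\LL^1}\lesssim|U|^{3/5}|V|^{2/5}$. Interchanging the two input exponents gives the other bound.

For $|\kappa|>2$ we have $1/2<\alpha/\beta<3/2$ and $|1-\beta/\alpha|^{-1}=|1-\kappa|$. Hence (C) gives
$$\|B\|_{\LL^{3/4}}\lesssim|\kappa|^A(|U||V|)^{2/3}$$
with an absolute constant $A$. Fix $0<\theta\leq1/2$ with $A\theta\leq1/2$, and define $p$ by $4\theta/3+(1-\theta)/p=1$. Then $1<p\leq3/2$, so (A) with $p_1=p_2=2p$ gives $\|B\|_{\LL^p}\lesssim(|U||V|)^{1/(2p)}$. The claim follows from $\|B\|_{\LL^1}\leq\|B\|_{\LL^{3/4}}^\theta\|B\|_{\LL^p}^{1-\theta}$.
\end{proof}

According to the recent preprint of Alves and Grafakos \cite{AG}, the factor $|\kappa|^{1/2}$ can be lowered to $\log|\kappa|$. Any power smaller than $1$ is enough for us.

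\subsection{Proof of the a priori estimate \eqref{upper}}
The main step is a restricted type estimate at a vertex of \eqref{range}.

\begin{proposition}\label{vertexprop}
If $f,g,h\in\Cc(\R^2)$ satisfy $|f|\leq\one_{E_1}$, $|g|\leq\one_{E_2}$, and $|h|\leq1$, then
$$|\Lambda(f,g,h)|\lesssim|E_1|^{1/2}|E_2|^{1/2}.$$
\end{proposition}

\begin{proof}
We may take $E_1=\{f\neq0\}$ and $E_2=\{g\neq0\}$. For $a\neq0$ put
$$f_a(s):=f(a,as),\qquad m_i(a):=|\{s\in\R:(a,as)\in E_i\}|,$$
and define $g_a,h_a$ in the same way as $f_a$. Note that
\begin{equation}\label{mass}
\int_\R|a|\,m_i(a)\,da=|E_i|,\qquad i=1,2.
\end{equation}

We first recall the fiber decomposition of \cite{GHKSTY}. By \eqref{pviterated} we may fix $x_1=a$ and $y_1=b$ in \eqref{deflambda}, with $ab(a+b)\neq0$, and take the principal value in $x_2,y_2$. Put $\kappa=a/(a+b)$ and substitute
$$x_2=a\big(\sigma-(1-\kappa)\tau\big),\qquad y_2=b(\sigma+\kappa\tau).$$
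Then $x\wedge y=ab\tau$, $x_2+y_2=(a+b)\sigma$, and $dx_2\,dy_2=|ab|\,d\sigma\,d\tau$. Therefore
$$3\Lambda(f,g,h)=\iint_{\R^2}\sgn(ab)\int_\R B_\kappa(f_a,g_b)(\sigma)\,h_{-a-b}(\sigma)\,d\sigma\,da\,db,$$
and it suffices to estimate
\begin{equation}\label{toestimate}
\iint_{\R^2}\|B_\kappa(f_a,g_b)\|_{\LL^1}\,da\,db.
\end{equation}

Consider the region $|\kappa|\leq2$. For $j\in\Z$ let $A_{i,j}:=\{a:2^j\leq m_i(a)<2^{j+1}\}$. Every measurable $A\subset\R$ satisfies $|A|^2\leq4\int_A|a|\,da$, since among sets of a given measure the integral is smallest for a centered interval. Hence \eqref{mass} gives
$$\sum_{j\in\Z}2^j|A_{i,j}|^2\leq4|E_i|.$$
By Lemma~\ref{fiberlemma}, the contribution of this region to \eqref{toestimate} is at most a constant times
$$\sum_{j,k\in\Z}2^{-|j-k|/10}\big(2^{j/2}|A_{1,j}|\big)\big(2^{k/2}|A_{2,k}|\big)\lesssim|E_1|^{1/2}|E_2|^{1/2}.$$
The last step is the Cauchy--Schwarz inequality for each fixed value of $j-k$.

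In the region $|\kappa|>2$ write $b=-\vartheta a$, so that $1/2<\vartheta<3/2$ and $\kappa=1/(1-\vartheta)$. By Lemma~\ref{fiberlemma}, the contribution is at most a constant times
$$\int_{1/2}^{3/2}|1-\vartheta|^{-1/2}\int_\R m_1(a)^{1/2}m_2(-\vartheta a)^{1/2}\,|a|\,da\,d\vartheta.$$
The inner integral is at most $\vartheta^{-1}|E_1|^{1/2}|E_2|^{1/2}$, by Cauchy--Schwarz and \eqref{mass}. The remaining integral in $\vartheta$ converges.
\end{proof}

The passage from characteristic functions to rearrangements follows the classical method of Calder\'on \cite{Cal}. If $0<t_1\leq t_2\leq t_3$, then integrating only over $s<t_1/2$ and $t_2/2<t<t_2$ shows that
$$\sqrt{t_1t_2}\lesssim\mathcal{P}\big(\one_{(0,t_1)},\one_{(0,t_2)},\one_{(0,t_3)}\big).$$
Both $|\Lambda|$ and $\mathcal{R}$ are symmetric in their three arguments. We may therefore apply Proposition~\ref{vertexprop} to the two smallest of three given sets, and obtain
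\begin{equation}\label{restrictedR}
|\Lambda(f,g,h)|\lesssim\mathcal{R}\big(\one_{(0,|E_1|)},\one_{(0,|E_2|)},\one_{(0,|E_3|)}\big)
\end{equation}
whenever $f,g,h\in\Cc(\R^2)$ are dominated by $\one_{E_1},\one_{E_2},\one_{E_3}$ respectively.

Choose a nonnegative $\rho\in\Cc((1/2,2))$ with $\sum_{j\in\Z}\rho(2^{-j}t)=1$ for $t>0$. For a Schwartz function $f$ put
$$f^{(j)}:=f\,\rho(2^{-j}|f|),\qquad E^{(j)}:=\{|f|>2^{j-1}\}.$$
Then $f^{(j)}\in\Cc(\R^2)$, $|f^{(j)}|\leq2^{j+1}\one_{E^{(j)}}$, and $\sum_jf^{(j)}=f$ in $\LL^3$. Since $s<|E^{(j)}|$ is equivalent to $f^*(s)>2^{j-1}$, we also have
\begin{equation}\label{layers}
\sum_{j\in\Z}2^j\one_{(0,|E^{(j)}|)}\leq4f^*.
\end{equation}
Decompose $g$ and $h$ likewise. The case $p=q=r=3$ of \eqref{lpbound} justifies the inequality
$$|\Lambda(f,g,h)|\leq\sum_{j,k,l}|\Lambda(f^{(j)},g^{(k)},h^{(l)})|.$$
Apply \eqref{restrictedR} to each term, and sum using \eqref{layers} and the trilinearity of $\mathcal{R}$. This proves \eqref{upper}.

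\subsection{Proof of the lower bound \eqref{lower}}
Replacing $F,G,H$ by their right limits does not increase them and does not change $\mathcal{R}$, so we assume that they are right continuous. Let $\Gamma_1=(0,\infty)^2$ and $\Gamma_2=(-\infty,0)\times(0,\infty)$, and put
$$f_0(x):=F(\pi|x|^2)\one_{\Gamma_1}(x),\quad g_0(y):=G(\pi|y|^2)\one_{\Gamma_2}(y),\quad h_0(z):=H(\pi|z|^2),$$
all three being zero at the origin. The rearrangements of these functions are at most $F,G,H$. The functions are lower semicontinuous, so each is the pointwise limit of a sequence of nonnegative $\Cc$ functions lying below it.

On $\Gamma_1\times\Gamma_2$ we have $0<x\wedge y\leq|x||y|$, so the integrand in \eqref{deflambda} is nonnegative for these approximations. By Fatou's lemma, the supremum in \eqref{lower} is at least
$$\frac13\iint_{|x|<|y|}\frac{f_0(x)g_0(y)h_0(-x-y)}{|x||y|}\,dx\,dy.$$
Here $|x+y|\leq2|y|$. Monotonicity and polar coordinates bound this from below by a constant times
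$$\iint_{0<r_1<r_2}F(4\pi r_1^2)\,G(4\pi r_2^2)\,H(4\pi r_2^2)\,dr_1\,dr_2=\frac1{16\pi}\mathcal{P}(F,G,H).$$
The same argument applies to the cyclic permutations of $(F,G,H)$. This completes the proof of Theorem~\ref{mainthm}.

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{lorentzcor}]
By Theorem~\ref{mainthm}, estimate \eqref{lorentzbound} holds if and only if
\begin{equation}\label{Plorentz}
\mathcal{P}(F_1,F_2,F_3)\lesssim\prod_{j=1}^3\|F_j\|_{\LL^{p_j,q_j}(0,\infty)}
\end{equation}
and its two cyclic variants hold for nonincreasing $F_j\geq0$. Dilations force $\sum_j1/p_j=1$, which we now assume.

Put $\gamma=1/2-1/p_1$. We claim that \eqref{Plorentz} is equivalent to the inequality
\begin{equation}\label{discrete}
\sum_{k\leq l}2^{-\gamma(l-k)}x_ky_lz_l\lesssim\|x\|_{\ell^{q_1}}\|y\|_{\ell^{q_2}}\|z\|_{\ell^{q_3}}
\end{equation}
for nonnegative sequences indexed by $\Z$. Recall that for nonincreasing $F$ the quasinorm $\|F\|_{\LL^{p,q}}$ is comparable to the $\ell^q$ quasinorm of $(2^{k/p}F(2^k))_k$. Split the integral defining $\mathcal{P}$ into the pieces $2^k\leq s<2^{k+1}$, $2^l\leq t<2^{l+1}$. Then \eqref{Plorentz} follows from \eqref{discrete} applied to $x_k=2^{k/p_1}F_1(2^k)$ and the analogous $y,z$. Conversely, for a finitely supported sequence $x$ let
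$$F_1:=\max_k\,2^{-k/p_1}x_k\one_{(0,2^{k+1})}.$$
Then $2^{i/p_1}F_1(2^i)=\max_{k\geq i}2^{(i-k)/p_1}x_k$, so $\|F_1\|_{\LL^{p_1,q_1}}\lesssim\|x\|_{\ell^{q_1}}$. Defining $F_2,F_3$ similarly, we deduce \eqref{discrete} from \eqref{Plorentz}.

If $\gamma<0$, then \eqref{discrete} fails for sequences with one nonzero term. If $\gamma=0$, its left side is at most $(\sum_kx_k)(\sum_ly_lz_l)$, with equality when $x$ is supported to the left of $y$. In that case \eqref{discrete} holds exactly when $q_1\leq1$ and $1/q_2+1/q_3\geq1$. If $\gamma>0$, the terms with $k=l$ show that $\sum_j1/q_j\geq1$ is necessary. This condition is also sufficient, by H\"older's inequality and because convolution with an exponentially decaying sequence is bounded on every $\ell^q$, $0<q\leq\infty$. Imposing these conditions for all three cyclic permutations gives (i)--(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{normcor}]
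The substitution $s=\sigma t$ and H\"older's inequality give
$$\mathcal{P}(F,G,H)=\int_0^1\!\int_0^\infty F(\sigma t)G(t)H(t)\,dt\,\frac{d\sigma}{\sqrt\sigma}
\leq\frac{2p}{p-2}\|F\|_{\LL^p}\|G\|_{\LL^q}\|H\|_{\LL^r},$$
because $\int_0^1\sigma^{-1/2-1/p}d\sigma=2p/(p-2)$. The constant is optimal for nonincreasing functions. To see this, let $R>1$ and $w(t)=\min\{1,1/t\}\one_{(0,R)}(t)$, and take $F=w^{1/p}$, $G=w^{1/q}$, $H=w^{1/r}$. The product of the norms is $1+\log R$, while the inner integral is at least $\sigma^{-1/p}\log(\sigma R)$ for $\sigma>1/R$. Divide by $1+\log R$, let $R\to\infty$, and use Fatou's lemma. The corollary now follows from Theorem~\ref{mainthm}.
\end{proof}

\section{Unboundedness of the forms of higher degree}\label{higher}

Call a multilinear form on Schwartz functions on $\R^d$ \emph{locally bounded} if, on smooth functions supported in any given ball, it is bounded by a constant times the product of their supremum norms. The constant may depend on the ball. Besides $\Lambda_n$ we use the forms
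\begin{align*}
T_d(f_1,\dots,f_d)&:=\pv\int_{(\R^d)^d}\frac{\widehat{f_1}(\xi_1)\cdots\widehat{f_d}(\xi_d)}{\det(\xi_1,\dots,\xi_d)}\,d\xi,\\
S(u_1,u_2,u_3)&:=\int_{(\R^2)^2}\sgn(\zeta_1\wedge\zeta_2)\,\widehat{u_1}(\zeta_1)\widehat{u_2}(\zeta_2)\widehat{u_3}(-\zeta_1-\zeta_2)\,d\zeta_1\,d\zeta_2,
\end{align*}
which act on functions on $\R^d$ and on $\R^2$ respectively.

Replacing every $f_j$ by $f_j(\cdot/R)$ multiplies both $\Lambda_{d+1}$ and $T_d$ by $R^d$. For these two forms, a bound with constant $C$ on the unit ball therefore gives a bound with constant $CR^d$ on the concentric ball of radius $R$. In particular, Theorem~\ref{counterthm} says precisely that $\Lambda_n$ is not locally bounded for $n\geq4$.

\subsection{Reduction to a bilinear multiplier in the plane}

\begin{proposition}\label{reduction}
If $\Lambda_n$ is locally bounded for some $n\geq4$, then so is $S$.
\end{proposition}

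\begin{proof}
\emph{Step 1: from $\Lambda_{d+1}$ to $T_d$.}
Let $f_1,\dots,f_d$ be supported in the unit ball, and fix $f_{d+1}\in\Cc(\R^d)$ equal to $1$ on the ball of radius $d$ about the origin. The function $\Theta$ in \eqref{lambdanphi} is then $f_1\otimes\dots\otimes f_d$, so
$$\Lambda_{d+1}(f_1,\dots,f_{d+1})=(-1)^dT_d(f_1,\dots,f_d).$$
Thus $T_{n-1}$ is locally bounded.

\emph{Step 2: from $T_d$ to $T_{d-1}$, for $d\geq4$.}
Fix $\chi\in\Cc((-2,2))$ equal to $1$ on $[-1,1]$. Fix also a Schwartz function $\varphi$ on $\R^d$ such that $\widehat\varphi$ is supported in
$$\{(\xi',t)\in\R^{d-1}\times\R:|\xi'|<1<t<2\}$$
and $\int\widehat\varphi(\xi',t)\,t^{-1}d\xi'\,dt=1$. Given smooth $g_1,\dots,g_{d-1}$ supported in the unit ball of $\R^{d-1}$, put $f_j(x',x_d):=g_j(x')\chi(x_d)$. We claim that
\begin{equation}\label{descent}
T_d(f_1,\dots,f_{d-1},\varphi)=T_{d-1}(g_1,\dots,g_{d-1}).
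\end{equation}

In the truncated integral defining the left side, fix $\xi_d=(\xi',t)$ in the support of $\widehat\varphi$ and let $\omega=\xi'/t$, so that $|\omega|<1$. For $j<d$ substitute $\xi_j=(\eta_j+t_j\omega,t_j)$, which preserves the measure. Column operations give
$$\det(\xi_1,\dots,\xi_d)=t\det(\eta_1,\dots,\eta_{d-1}).$$
This does not involve the variables $t_j$, so we can integrate them out. By Fourier inversion,
$$\int_\R\widehat{f_j}(\eta_j+t_j\omega,t_j)\,dt_j
=\int_{\R^{d-1}}g_j(x')\chi(-\omega\cdot x')e^{-2\pi ix'\cdot\eta_j}\,dx'=\widehat{g_j}(\eta_j).$$
What remains is $t^{-1}$ times the integral defining $T_{d-1}(g_1,\dots,g_{d-1})$, truncated at height $\epsilon/t$. Integrate against $\widehat\varphi(\xi',t)$ and let $\epsilon\to0^+$. Lemma~\ref{pvlemma} and dominated convergence give \eqref{descent}.

Now suppose that $T_d$ is locally bounded. A smooth dyadic partition of unity gives $\varphi=\sum_{k\geq0}\varphi_k$ in the Schwartz topology, with $\varphi_k$ supported in $\{|x|<2^{k+2}\}$ and $\|\varphi_k\|_{\LL^\infty}\lesssim2^{-(d+1)k}$. The form $T_d$ is continuous in that topology by Lemma~\ref{pvlemma}. Hence \eqref{descent} yields
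$$|T_{d-1}(g_1,\dots,g_{d-1})|\lesssim\sum_{k\geq0}2^{dk}2^{-(d+1)k}\prod_{j=1}^{d-1}\|g_j\|_{\LL^\infty},$$
and $T_{d-1}$ is locally bounded. After $n-4$ applications of this step we know that $T_3$ is locally bounded.

\emph{Step 3: from $T_3$ to $S$.}
Fix $\psi\in\Cc((1,2))$ with integral $1$. Given $u_1,u_2,u_3\in\Cc(\R^2)$, define functions on $\R\times\R^2$ by
$$g_j(a,y):=\psi(a)\,u_j(y/a).$$
If the $u_j$ are supported in a fixed ball, then so are the $g_j$, and $\|g_j\|_{\LL^\infty}\lesssim\|u_j\|_{\LL^\infty}$. It therefore suffices to prove that
\begin{equation}\label{T3S}
T_3(g_1,g_2,g_3)=-i\pi\,S(u_1,u_2,u_3).
\end{equation}

Write $\xi_j=(\alpha_j,\eta_j)\in\R\times\R^2$. Then $\det(\xi_1,\xi_2,\xi_3)=\alpha\cdot N$, where
$$N=(\eta_2\wedge\eta_3,\ \eta_3\wedge\eta_1,\ \eta_1\wedge\eta_2),\qquad N_1\eta_1+N_2\eta_2+N_3\eta_3=0.$$
The Fourier transform of $g_j(a,\cdot)$ is $\psi(a)a^2\widehat{u_j}(a\eta)$. With the abbreviation $a_j=tN_j$, formula \eqref{pvfourier} gives the absolutely convergent representation
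$$T_3(g_1,g_2,g_3)=-i\pi\int_{(\R^2)^3}\int_\R\sgn t\,\prod_{j=1}^3\psi(a_j)\,a_j^2\,\widehat{u_j}(a_j\eta_j)\,dt\,d\eta.$$

Fix linearly independent $\eta_1,\eta_2$. The linear map $\eta_3\mapsto(N_1,N_2)$ has determinant $N_3$, and $N_3$ does not depend on $\eta_3$. Hence $(t,\eta_3)\mapsto(a_1,a_2,a_3)$ is a diffeomorphism from $\{t\neq0\}$ onto $\{a_3\neq0\}$, whose Jacobian has absolute value $t^2N_3^2=a_3^2$. After this change of variables, fix $a_1,a_2,a_3\in(1,2)$ and substitute $\zeta_1=a_1\eta_1$ and $\zeta_2=a_2\eta_2$. Altogether
$$a_1^2a_2^2a_3^2\,dt\,d\eta_1\,d\eta_2\,d\eta_3=da_1\,da_2\,da_3\,d\zeta_1\,d\zeta_2.$$
Moreover, $a_3\eta_3=-\zeta_1-\zeta_2$, and $\sgn t=\sgn N_3=\sgn(\zeta_1\wedge\zeta_2)$ because the $a_j$ are positive. Integration in $a_1,a_2,a_3$ gives \eqref{T3S}.
\end{proof}

\subsection{The maximal directional Hilbert transform}
For a unit vector $v\in\R^2$ and a Schwartz function $u$ let
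$$\HH_vu(x):=-i\int_{\R^2}\sgn(\zeta\wedge v)\,\widehat u(\zeta)\,e^{2\pi ix\cdot\zeta}\,d\zeta.$$
This is a Hilbert transform in a direction perpendicular to $v$. It is jointly continuous in $(x,v)$ by dominated convergence, it is odd in $v$, and it is real when $u$ is real. For real $u$ put
$$\HH^*u(x):=\max_{|v|=1}\HH_vu(x)=\max_{|v|=1}|\HH_vu(x)|.$$

Let $Q=(0,1)^2$. Given a real $u\in\Cc(Q)$ and $\delta>0$, uniform continuity allows us to partition $Q$, up to a null set, into finitely many open squares $Q_k$, and to choose unit vectors $v_k$ such that
\begin{equation}\label{linearize}
\HH_{v_k}u\geq\HH^*u-\delta\quad\text{on }Q_k.
\end{equation}
We write $e_\xi(x)=e^{2\pi ix\cdot\xi}$.

\begin{lemma}\label{StoH}
If $S$ is locally bounded, then $\int_Q\HH^*u\lesssim\|u\|_{\LL^\infty}$ for all real $u\in\Cc(Q)$.
\end{lemma}

\begin{proof}
Let $C$ be a bound for $S$ on functions supported in $Q$. Take $Q_k,v_k$ as in \eqref{linearize} and $\chi_k\in\Cc(Q_k)$ with $0\leq\chi_k\leq1$. The function $w_\lambda:=\sum_k\chi_ke_{\lambda v_k}$ is bounded by $1$, and $S(u,w_\lambda,\overline{w_\lambda})$ equals
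$$\sum_{k,l}\iint\sgn\big(\zeta\wedge(\eta+\lambda v_k)\big)\,\widehat u(\zeta)\,\widehat{\chi_k}(\eta)\,\widehat{\chi_l}\big(\lambda(v_l-v_k)-\zeta-\eta\big)\,d\zeta\,d\eta.$$
Let $\lambda\to\infty$ and use dominated convergence. The terms with $v_k\neq v_l$ tend to zero. A term with $v_k=v_l$ tends to $i\int\chi_k\chi_l\,\HH_{v_k}u$, which vanishes unless $k=l$. Therefore
$$\Big|\sum_k\int\chi_k^2\,\HH_{v_k}u\Big|\leq C\|u\|_{\LL^\infty}.$$
Let $\chi_k$ increase to $\one_{Q_k}$, apply \eqref{linearize}, and let $\delta\to0$.
\end{proof}

The next lemma shows that a perturbation of size $\varepsilon$ can increase $\int_Q\HH^*u$ by a multiple of $\varepsilon$, while increasing $\int u^2$ by at most $\varepsilon^2$.

\begin{lemma}\label{increment}
Let $0<\varepsilon\leq1/2$, and let $u\in\Cc(Q)$ be real with $|u|\leq1$ and $\int u^2\leq1/2$. Then there is a real $\tilde u\in\Cc(Q)$ such that
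$$|\tilde u|\leq1,\qquad\int\tilde u^2\leq\int u^2+\varepsilon^2,\qquad\int_Q\HH^*\tilde u\geq\int_Q\HH^*u+\frac\varepsilon4.$$
\end{lemma}

\begin{proof}
For a Schwartz function $w$ and unit vectors $v,v'$ we have
$$\HH_{v'}(we_{\pm\lambda v})(x)=-ie_{\pm\lambda v}(x)\int\sgn\big((\eta\pm\lambda v)\wedge v'\big)\,\widehat w(\eta)\,e^{2\pi ix\cdot\eta}\,d\eta.$$
If $v\wedge v'\neq0$, then dominated convergence shows that
\begin{equation}\label{cossin}
\HH_{v'}\big(w\cos(2\pi\lambda v\cdot x)\big)=\sgn(v\wedge v')\,w\sin(2\pi\lambda v\cdot x)+o(1)
\end{equation}
as $\lambda\to\infty$, uniformly in $x$.

Fix $\delta>0$ so small that
\begin{equation}\label{deltachoice}
\frac{2\varepsilon}{\pi}\Big(\frac12-\delta\Big)-2\delta>\frac\varepsilon4,
\end{equation}
and take $Q_k,v_k$ as in \eqref{linearize}. Rotate each $v_k$ slightly to either side to obtain unit vectors $v_k^+$ and $v_k^-$, parallel to none of the vectors $v_l$, such that
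$$\sgn(v_k\wedge v_k^\pm)=\pm1,\qquad\HH_{v_k^\pm}u\geq\HH^*u-2\delta\quad\text{on }Q_k.$$
Choose $\chi_k\in\Cc(Q_k)$ with $0\leq\chi_k\leq1$ and $\sum_k\int\chi_k\geq1-\delta$. The nonnegative functions $w_k:=(1-u^2)\chi_k$ have disjoint supports and satisfy $\sum_k\int w_k\geq1/2-\delta$. Define
$$u_\lambda(x):=u(x)+\varepsilon\sum_kw_k(x)\cos(2\pi\lambda v_k\cdot x).$$

First, $|u_\lambda|\leq|u|+\frac12(1-u^2)\leq1$. Second, the Riemann--Lebesgue lemma gives
$$\lim_{\lambda\to\infty}\int u_\lambda^2=\int u^2+\frac{\varepsilon^2}2\sum_k\int w_k^2\leq\int u^2+\frac{\varepsilon^2}2.$$
Third, since $w_l$ vanishes on $Q_k$ for $l\neq k$, formula \eqref{cossin} shows that
$$\HH_{v_k^\pm}u_\lambda(x)=\HH_{v_k^\pm}u(x)\pm\varepsilon w_k(x)\sin(2\pi\lambda v_k\cdot x)+o(1)$$
uniformly for $x\in Q_k$. Choosing the more favorable sign at each point, we get
$$\HH^*u_\lambda(x)\geq\HH^*u(x)-2\delta+\varepsilon w_k(x)\,|\sin(2\pi\lambda v_k\cdot x)|-o(1)\quad\text{on }Q_k.$$
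The mean value of $|\sin|$ is $2/\pi$, so integration over $Q$ yields
$$\liminf_{\lambda\to\infty}\int_Q\HH^*u_\lambda\geq\int_Q\HH^*u-2\delta+\frac{2\varepsilon}\pi\Big(\frac12-\delta\Big).$$
In view of \eqref{deltachoice}, we can take $\tilde u=u_\lambda$ with $\lambda$ sufficiently large.
\end{proof}

\subsection{Proof of Theorem~\ref{counterthm}}
Let $m$ be a positive integer and $\varepsilon=1/(2m)$. Start from $u=0$ and apply Lemma~\ref{increment} repeatedly. After $k$ steps we have $\int u^2\leq k\varepsilon^2$, so $2m^2$ steps are possible. The result is a real function $u\in\Cc(Q)$ with
$$|u|\leq1,\qquad\int_Q\HH^*u\geq2m^2\cdot\frac\varepsilon4=\frac m4.$$
Since $m$ is arbitrary, Lemma~\ref{StoH} shows that $S$ is not locally bounded. By Proposition~\ref{reduction}, no $\Lambda_n$ with $n\geq4$ is locally bounded, which is the first assertion of the theorem. The second follows because the characteristic function of the unit ball belongs to every Lorentz space. \qed

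\section{Closing remarks}

\subsection{The role of the dimension}
The reductions of Section~\ref{higher} can also be carried out for $n=3$. Step~1 leads to $T_2$, and the substitution of Step~3 turns $T_2$ into a multiple of
$$\int_\R\sgn\zeta\;\widehat{u_1}(\zeta)\widehat{u_2}(-\zeta)\,d\zeta.$$
This is the form of the ordinary Hilbert transform, which is bounded. For $n\geq4$ the reduced form has three arguments and lives in the plane. Two of the arguments can then prescribe, at each point, the direction in which the Hilbert transform acts on the third.

\subsection{Other norms}
The functions in Theorem~\ref{counterthm} are dominated by the characteristic function of one ball. For $n\geq4$ the theorem therefore also excludes estimates in mixed norms, in Orlicz spaces, and with locally integrable weights. Any valid estimate has to measure more than the absolute values of the functions, as the Fourier side estimates of \cite{Val} do. We have not determined how much smoothness is needed to restore local $\LL^p$ bounds.

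\end{document}
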